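\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\rr{{\mathbb R}}\def\nn{{\mathbb N}}\def\zz{{\mathbb Z}}
\def\ca{{\mathcal A}}\def\cd{{\mathcal D}}\def\ce{{\mathcal E}}
\def\cm{{\mathcal M}}\def\cn{{\mathcal N}}\def\cq{{\mathcal Q}}
\def\dz{\delta}\def\oz{\omega}\def\vz{\varphi}\def\ez{\varepsilon}
\def\wz{\widetilde}\def\ls{\lesssim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Short Proofs of the Characterizations of Besov-Type and
Triebel--Lizorkin-Type Spaces Associated with Heat Kernels
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35;
Secondary 42B25, 42B35.
\endgraf {\it Key words and phrases}. Besov-type space, Triebel--Lizorkin-type
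space, heat kernel, Peetre maximal function, sub-mean property, frame.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}\small
\noindent{\bf Abstract.}
Let $(M,\rho,\mu)$ be a doubling metric measure space and $L$ a nonnegative
self-adjoint operator with a H\"older continuous, sub-Gaussian heat kernel.
Liu, Yang and Yuan characterized the Besov-type and the Triebel--Lizorkin-type
spaces associated with $L$ by Peetre maximal functions. This article gives a
short proof of their theorem, for all indices and for a larger range of decay
exponents. It rests on a maximal inequality for sequences of functions with a
one-step sub-mean property. The same estimates yield the heat semigroup and the
frame characterizations. When $\tau>1/p$, the heat semigroup characterization
is false as originally stated, and a corrected version is proved.
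\end{minipage}
\end{center}

\section{Introduction}

Besov-type and Triebel--Lizorkin-type spaces add a Morrey parameter $\tau$ to
the classical scales; see \cite{YSY} for the theory on $\rr^n$ and
\cite{YY,LSUYY} for the characterizations by maximal functions.
Kerkyacharian and Petrushev \cite{KP}, building on \cite{CKP}, developed the
case $\tau=0$ for operators with Gaussian heat kernels. Liu, Yang and Yuan
\cite{LYY} treated all $\tau\ge0$ and allowed sub-Gaussian kernels, as occur on
fractals.

Our purpose is to simplify the proofs of the main results of \cite{LYY}. We
work on a locally compact complete metric space $(M,\rho)$ with a regular Borel
measure $\mu$, and write $|E|:=\mu(E)$. Balls have finite positive measure and,
for some $K,d>0$,
\begin{equation}\label{doub}
|B(x,\lambda r)|\le K\lambda^d|B(x,r)|,\qquad x\in M,\ r>0,\ \lambda\ge1.
\end{equation}
The operator $L$ is nonnegative and self-adjoint on $L^2(M)$, and $e^{-tL}$ has
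a symmetric kernel $p_t$. Given $C^*,c^*,\alpha>0$ and $\beta\ge2$, put
$$
\mathcal G_t(x,y):=C^*\frac{\exp(-c^*[\rho(x,y)/t]^{\beta/(\beta-1)})}
{\sqrt{|B(x,t)|\,|B(y,t)|}}.
$$
We assume, for $t\in(0,1]$ and $x,y,y'\in M$:
\begin{enumerate}
\item[\bf(UE)] $|p_{t^\beta}(x,y)|\le\mathcal G_t(x,y)$;
\item[\bf(HE)] $|p_{t^\beta}(x,y)-p_{t^\beta}(x,y')|
\le[\rho(y,y')/t]^\alpha\mathcal G_t(x,y)$ if $\rho(y,y')\le t$.
\end{enumerate}
The other hypotheses of \cite{LYY} (reverse doubling, non-collapsing and
stochastic completeness) will not be used.

The central result of \cite{LYY} is the Peetre maximal function
characterization \cite[Theorem 5.2]{LYY}. It shows that the spaces are well
defined, and the heat semigroup and the frame characterizations
\cite[Theorems 5.7 and 6.5]{LYY} depend on it. Its proof passes through
complex-time heat kernel bounds, a Calder\'on reproducing formula and almost
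orthogonality estimates. These lead to a sub-mean inequality involving all finer
scales, and then to a double series of maximal functions. The later articles
\cite{BBD,HH}, which concern Besov and Triebel--Lizorkin spaces with $\beta=2$,
also obtain sub-mean inequalities from reproducing formulae. For related
theories under other assumptions, see \cite{Hu,Ca}.

Our proof of this result (Theorem \ref{peetre}) uses none of these tools. It
has three steps.
\begin{enumerate}
\item[(1)] Kernel bounds for functions of $L$ follow from the heat kernel at a
single real time (Proposition \ref{calc}).
\item[(2)] The functions to be estimated reproduce themselves from their own
scale and the next one. This trivial identity suffices to replace them by their
local $L^r$ averages (Lemma \ref{absorb}).
\item[(3)] Averages near a cube are bounded by the Hardy--Littlewood maximal
function. Averages far from it are bounded by the Morrey norm itself, so no
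decomposition into annuli is needed (Lemma \ref{nearfar}).
\end{enumerate}
Apart from textbook facts, we quote only the existence of Christ's cubes and the
Fefferman--Stein inequality, both of which \cite{LYY} also quotes. The condition
$a>d(\tau+1/p_0)$ of \cite{LYY} is relaxed to $a>d\max\{1/p_0,\tau-1/p\}$, where
$p_0$ is $p$ for Besov-type spaces and $\min\{p,q\}$ for Triebel--Lizorkin-type
spaces. Step (2) applies equally to the heat semigroup, by the semigroup law.
For frames, a Neumann series in weighted Schur norms replaces the
sub-exponential kernel bounds and the Marcinkiewicz--Zygmund inequalities of
\cite{KP,LYY}.

The individual devices have earlier sources. The Fourier series method in (1)
is that of Dixmier \cite{Di} and Hulanicki \cite{Hul}; see \cite{COSY} for
related results on doubling spaces. The absorption argument in (2) descends from
the Hardy--Littlewood lemma for harmonic functions \cite{FS}, and the maximal
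function over all finer scales from \cite{ST,Ry}. Separating near and far parts
is customary for Morrey norms, and arguments close to (3) and to
Lemma \ref{synth} appear on $\rr^n$ in \cite{So}. Inverting a sampling operator
by a Neumann series is the method of Feichtinger and Gr\"ochenig \cite{FG}, and
estimates such as \eqref{power} are familiar from the theory of localized
matrices \cite{Ja}. The contribution here is the arrangement, in particular the
reduction to Proposition \ref{key}.

Section \ref{s2} contains the functional calculus, Section \ref{s3} the
definitions, and Section \ref{s4} the maximal inequality. The Peetre and the heat
semigroup characterizations are proved in Section \ref{s5}. The latter agrees
with \cite[Theorem 5.7]{LYY} when $\tau\le1/p$ and corrects it when $\tau>1/p$;
see Remark \ref{counter}. Frames are treated in Section \ref{s6}. We do not
revisit the other results of \cite{LYY}, such as the continuous-parameter
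norms of its Theorem 5.8.

As for notation, $\zz_+:=\{0,1,\dots\}$, $\nn:=\{1,2,\dots\}$ and
$t_+:=\max\{t,0\}$. The constants implicit in $\ls$ and $\sim$ may depend on the
setting, the indices and the fixed multipliers, but not on points, scales, cubes
or the distribution under study. A point $x_0\in M$ is fixed throughout.

\section{Smooth functional calculus}\label{s2}

\subsection{Basic estimates}

By \cite{Ch}, there are $\dz\in(0,1)$, $c_\natural,C_\natural>0$ and nested
families $\cq_k$, $k\in\zz$, with the following properties. Each $\cq_k$ consists
of disjoint open sets, called cubes, which cover $M$ up to a null set. Each
$Q\in\cq_k$ has diameter at most $C_\natural\dz^k$ and contains a ball of radius
$c_\natural\dz^k$. For integers $\ell\le j$, put
$$
V_j(x):=|B(x,\dz^j)|,\qquad
\oz_{\ell,j}(x,y):=\frac{\dz^\ell+\rho(x,y)}{\dz^j}\ge1,\qquad
\oz_j:=\oz_{j,j},
$$
and $D_{j,N}(x,y):=V_j(x)^{-1}\oz_j(x,y)^{-N}$. A kernel and its integral
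operator are denoted by the same symbol. From \eqref{doub} and the triangle
inequality,
\begin{equation}\label{vol}
\Big[\frac{V_j(y)}{V_\ell(x)}\Big]^{\pm1}\le K\oz_{\ell,j}(x,y)^d,\qquad
\oz_{\ell,j}(x,z)\le\oz_{\ell,j}(x,y)\,\oz_j(y,z).
\end{equation}
Doubling also gives $D_{j,N}1\ls1$ for $N>d$. Consequently,
\begin{gather}
\int_M D_{j,N}(y,z)\,\oz_{\ell,j}(x,z)^a\,d\mu(z)\ls\oz_{\ell,j}(x,y)^a,
\qquad a\ge0,\ N>a+d,\label{int}\\
D_{j,N}(z,y)\ls\oz_j(x,z)^{N+d}D_{j,N}(x,y).\label{move}
\end{gather}
We call kernels $T_j$, $j\in\zz_+$, \emph{localized} if $|T_j|\le C_ND_{j,N}$
for every $N$. By \eqref{vol}--\eqref{move}, this property passes to transposes
and compositions. Localized kernels are called \emph{regular} if, for every $N$
and whenever $\rho(y,y')\le\dz^j$,
$$
|T_j(x,y)-T_j(x,y')|+|T_j(y,x)-T_j(y',x)|
\le C_N[\dz^{-j}\rho(y,y')]^\alpha D_{j,N}(x,y).
$$
A sequence $\{g_j\}_{j\in\zz_+}$ of measurable functions is \emph{tempered} if
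$|g_j(y)|\le C\oz_{0,j}(x_0,y)^\sigma$ for some $C,\sigma>0$ and all $j,y$.

\subsection{Kernels and distributions}

Let $b:=\dz^\beta$ and $L_j:=b^jL$. Denote by $\ce$ the algebra of all
$F\in C^\infty[0,\infty)$ such that $|F^{(i)}(\lambda)|\le C_ie^{-c\lambda}$ for
some $c>0$ and all $i\in\zz_+$.

\begin{prop}\label{calc}
If $F\in\ce$, then the operators $F(L_j)$, $j\in\zz_+$, have regular symmetric
kernels. The constants depend on $F$ only through $c$ and $\{C_i\}$.
\end{prop}

\begin{proof}
Fix $N\in\nn$ and let $t:=\dz^j$, $\kappa:=\min\{1,c/(N+5)\}$ and
$P:=e^{-\kappa L_j}$. The function $H(v):=v^{-2}F(-\kappa^{-1}\log v)$ satisfies
$|H^{(i)}(v)|\ls v^{N+3-i}$ on $(0,1]$. It therefore has a $2\pi$-periodic
$C^{N+2}$ extension $\sum_{n\in\zz}c_ne^{{\rm i}nv}$ with
$|c_n|\ls(1+|n|)^{-N-2}$. Write $P_x:=P(x,\cdot)$. Since $F(L_j)=PH(P)P$, this
operator has the symmetric kernel
\begin{equation}\label{ker}
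F(L_j)(x,y)=\int_MP_x\cdot H(P)P_y\,d\mu
=\sum_{n\in\zz}c_n\int_MP_x\cdot e^{{\rm i}nP}P_y\,d\mu .
\end{equation}
As $\beta/(\beta-1)>1$, {\bf(UE)} shows that $e^{\rho(x,z)/t}P(x,z)$ is
localized. Hence $\|e^{\rho(x,\cdot)/t}P_x\|_{L^2}\ls V_j(x)^{-1/2}$. Moreover,
by Schur's test, $P$ has norm at most some constant $\Lambda$ on
$L^2(e^{2\rho(y,\cdot)/t}d\mu)$. Thus $e^{{\rm i}nP}$ has norm at most
$e^{\Lambda|n|}$ on this space, while it is unitary on $L^2(M)$. Let
$R:=\rho(x,y)/t$, so that $1\le e^{-R}e^{\rho(x,\cdot)/t}e^{\rho(y,\cdot)/t}$.
The Cauchy--Schwarz inequality gives
$$
\sqrt{V_j(x)V_j(y)}\,|F(L_j)(x,y)|
\ls\sum_{n\in\zz}|c_n|\min\{1,e^{\Lambda|n|-R}\}\ls(1+R)^{-N},
$$
where the sum was split at $|n|=R/(2\Lambda)$.

If $\rho(y,y')\le t$, repeat the argument with $P_y-P_{y'}$ in place of $P_y$.
This gains the factor $[\rho(y,y')/t]^\alpha$, by {\bf(HE)} when
$\rho(y,y')\le\kappa^{1/\beta}t$ and by {\bf(UE)} otherwise. In particular, the
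kernel is continuous and so does not depend on $\kappa$. Since $N$ is arbitrary,
\eqref{vol} finishes the proof.
\end{proof}

Following \cite{KP,LYY}, let $\cd$ be the Fr\'echet space of all
$\phi\in\bigcap_k{\rm Dom}(L^k)$ for which the seminorms
$\sup_x[1+\rho(x_0,x)]^N|L^k\phi(x)|$, $k,N\in\zz_+$, are finite. If
$\mu(M)<\infty$, the seminorms $\|L^k\phi\|_{L^2}$ are used instead. In that case
$M$ is bounded, since otherwise \eqref{doub} would give
$|B(x_0,R)|\ls|M\setminus B(x_0,R)|$ for arbitrarily large $R$. So, in both
cases, the weighted suprema control the topology, and each
$\int_M[1+\rho(x_0,\cdot)]^N|L^k\phi|\,d\mu$ is a continuous seminorm. The dual
$\cd'$ carries the weak-$*$ topology, and the pairing is bilinear.

\begin{prop}\label{dist}
Let $F,G\in\ce$ and $f\in\cd'$. Then $F(L)f(x):=\langle f,F(L)(x,\cdot)\rangle$
defines a continuous function, $\{F(L_j)f\}_{j\in\zz_+}$ is tempered, and
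$G(L)[F(L)f]=(GF)(L)f$ pointwise.
\end{prop}

\begin{proof}
By \eqref{ker}, $F(L_j)(x,\cdot)=(e^{\kappa\,\cdot}F)(L_j)P_x$ for all small
$\kappa$. Applying $L_j^k$ or $G(L_j)$ to this function thus amounts to
multiplying $F$ by $\lambda^k$ or $G$. By Proposition \ref{calc} and \eqref{vol},
the map $x\mapsto F(L_j)(x,\cdot)$ is then continuous into $\cd$, and each of its
seminorms is bounded by a constant times a power of $\oz_{0,j}(x_0,x)$. This
proves the first two assertions. It also shows that, for $\phi\in\cd$, the
integral $F(L)\phi=\int_M\phi(x)F(L)(x,\cdot)\,d\mu(x)$ converges absolutely in
$\cd$. Hence
\begin{equation}\label{adj}
\int_M\phi\cdot F(L)f\,d\mu=\langle f,F(L)\phi\rangle .
\end{equation}
The choice $\phi=G(L)(x,\cdot)$ gives the last assertion.
\end{proof}

A system $\{\vz_j\}_{j\in\zz_+}\subset C^\infty[0,\infty)$ is \emph{admissible}
if
\begin{itemize}
\item $\vz_0$ is supported in $[0,b^{-1}]$ and has no zero in $[0,b^{-3/4}]$;
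\item $\vz_j=\vz(b^j\cdot)$ for $j\ge1$, where $\vz$ is supported in
$[b,b^{-1}]$ and has no zero in $[b^{3/4},b^{-3/4}]$.
\end{itemize}
The operators $\Phi_j(\sqrt L)$ of \cite{LYY} are exactly these $\vz_j(L)$,
because a smooth even function of $\lambda$ is a smooth function of $\lambda^2$.
Put
$$
\wz\vz_j:=\overline{\vz_j}\Big/\sum_{i\in\zz_+}|\vz_i|^2 .
$$
Then $\sum_j\wz\vz_j\vz_j=1$. The functions $\wz\vz_j(b^{-j}\cdot)$ belong to
$C_c^\infty[0,\infty)$ and do not depend on $j$ for $j\ge2$. We also fix
$\Theta\in C_c^\infty[0,\infty)$ with $\Theta=1$ on $[0,b^{-1}]$.

The following standard reproducing formula is not needed for
Theorem \ref{peetre}. It is first used in Section \ref{s52}.

\begin{prop}\label{crf}
If $\{g_j\}$ is tempered, then $\sum_j\wz\vz_j(L)g_j$ converges in $\cd'$. If
$g_j=\vz_j(L)f$ with $f\in\cd'$, then the sum is $f$.
\end{prop}

\begin{proof}
Let $\eta_j$ be $\wz\vz_j$ or $\vz_j\wz\vz_j$, and let $\phi\in\cd$ and
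$k,N\in\zz_+$. Write
$L^k\eta_j(L)\phi=b^{jn}[L_j^{-n}\eta_j(L)]L^{n+k}\phi$, with a fixed integer
$n\ge(N+d)/\beta$ if $j\ge1$ and with $n=0$ if $j=0$. The operators in brackets
are localized, so \eqref{vol} gives
$$
\oz_{0,j}(x_0,y)^N|L^k\eta_j(L)\phi(y)|
\ls\int_M[1+\rho(x_0,z)]^{N+d}|L^{n+k}\phi(z)|\,d\mu(z).
$$
Therefore $\sum_j\int_M|g_j|\,|\wz\vz_j(L)\phi|\,d\mu$ is bounded by a continuous
seminorm of $\phi$, which proves the first assertion. Also,
$\sum_j(\vz_j\wz\vz_j)(L)\phi$ converges in $\cd$, and its sum is $\phi$ by the
spectral theorem. The second assertion now follows from \eqref{adj}.
\end{proof}

\section{Besov-type and Triebel--Lizorkin-type spaces}\label{s3}

Fix $s\in\rr$, $\tau\in[0,\infty)$ and $p,q\in(0,\infty]$. For a sequence
$u=\{u_j\}_{j\in\zz_+}$ of measurable functions, $k\in\zz$ and a measurable set
$E$, define
\begin{align*}
\text{Case B:}\quad&\|u\|_{k,E}:=\big\|\{\|u_j\|_{L^p(E)}\}_{j\ge k_+}\big\|_{\ell^q},
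&&p_0:=p;\\
\text{Case F }(p<\infty):\quad&\|u\|_{k,E}:=\big\|\,\|\{u_j\}_{j\ge k_+}\|_{\ell^q}\big\|_{L^p(E)},
&&p_0:=\min\{p,q\}.
\end{align*}
In either case, let
$$
\|u\|_X:=\sup_{k\in\zz}\sup_{Q\in\cq_k}|Q|^{-\tau}\|u\|_{k,Q},\qquad
a_0:=d\max\Big\{\frac1{p_0},\,\tau-\frac1p\Big\}.
$$

\begin{defn}
Let $\{\vz_j\}$ be admissible, and let either $w_j:=\dz^{-js}$ or
$w_j:=V_j^{-s/d}$. The space $A$ consists of all $f\in\cd'$ with
$$\|f\|_A:=\|\{w_j\vz_j(L)f\}\|_X<\infty.$$
In the notation of \cite{LYY}, the first weight gives $B^{s,\tau}_{p,q}(M)$ and
$F^{s,\tau}_{p,q}(M)$, and the second gives $\wz B^{s,\tau}_{p,q}(M)$ and
$\wz F^{s,\tau}_{p,q}(M)$.
\end{defn}

We treat the four spaces together. Observe that $w_j\sim w_{j+1}$ and that
$\{w_j\}$ and $\{1/w_j\}$ are tempered.

\begin{lem}\label{easy}
\begin{enumerate}
\item[\rm(i)] If $T_j$ are localized, then $w_j|T_jg|\ls D_{j,N}(w_j|g|)$ for
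every $N$.
\item[\rm(ii)] For fixed $C\ge1$, we have
$\|u\|_{k,B(x,C\dz^k)}\ls V_k(x)^\tau\|u\|_X$.
\item[\rm(iii)] Let $\ez>0$ and $Q\in\cq_k$. If, for all $\ell\ge k_+$,
$$
|v_\ell|\ls\sum_{j\ge k_+}\dz^{|j-\ell|\ez}|u_j|+\dz^{(\ell-k)\ez}|Q|^{\tau-1/p}
\quad\text{on }Q,
$$
then $\|v\|_{k,Q}\ls\|u\|_{k,Q}+|Q|^\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{vol}, $w_j(x)\ls\oz_j(x,y)^{|s|}w_j(y)$, which gives (i). The ball in
(ii) meets boundedly many cubes of $\cq_k$, each of measure comparable to
$V_k(x)$. For (iii), sum over $j-\ell$ and use the subadditivity of
$\|\cdot\|_{k,Q}^{\min\{1,p,q\}}$.
\end{proof}

Let $\cm_rg(x):=\sup_{B\ni x}(|B|^{-1}\int_B|g|^r\,d\mu)^{1/r}$, the supremum
being over balls. The Hardy--Littlewood theorem in Case B, and the
Fefferman--Stein inequality on doubling spaces \cite{GLY} in Case F, state that
\begin{equation}\label{fs}
\|\{\cm_ru_j\}\|_{k,M}\ls\|u\|_{k,M},\qquad 0<r<p_0.
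\end{equation}

\section{A maximal inequality}\label{s4}

The operator $L$ plays no role in this section. For a sequence $u$ of
nonnegative measurable functions and $a>0$, define
$\cn_au:=\{\cn_{a,\ell}u\}_{\ell\in\zz_+}$ by
$$
\cn_{a,\ell}u(x):=\sup_{j\ge\ell}\,\sup_{y\in M}\frac{u_j(y)}{\oz_{\ell,j}(x,y)^a}.
$$
These functions are lower semicontinuous. If $T_j$ are localized and
$u=\{w_j|g_j|\}$, then Lemma \ref{easy}(i) and \eqref{int} give
\begin{equation}\label{dom}
w_j|T_jg_j|\ls\cn_{a,j}u .
\end{equation}

\begin{prop}\label{key}
Let $u$ be a nonnegative tempered sequence such that, for every $N$,
\begin{equation}\label{sub}
u_j\le C_ND_{j,N}(u_j+u_{j+1})\quad\text{on }M,\qquad j\in\zz_+.
\end{equation}
If $a>a_0$, then $\|\cn_au\|_X\le C\|u\|_X$, where $C$ depends on $u$ only
through $\{C_N\}$.
\end{prop}

The proof consists of two lemmas on the local averages
$$
(\ca_ru)_j(y):=\bigg[\frac1{V_j(y)}\int_{B(y,\dz^j)}u_j^r\,d\mu\bigg]^{1/r},
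\qquad 0<r<\infty.
$$

\begin{lem}\label{absorb}
Let $u$ be as in Proposition \ref{key}, $r>0$ and $0<\nu<a$. Then
$\cn_au\le C\cn_\nu(\ca_ru)$ pointwise, where $C$ depends on $u$ only through
$\{C_N\}$.
\end{lem}

\begin{proof}
By H\"older's inequality, we may take $r<1$. Fix $x$ and $\ell$, put
$S(\sigma):=\cn_{\sigma,\ell}u(x)$ and $T:=\cn_{\nu,\ell}(\ca_ru)(x)$, and assume
$T<\infty$. The function $S$ is nonincreasing, and it is finite for large
$\sigma$ because $u$ is tempered.

Suppose that $\sigma>\nu$ and $S(\sigma)<\infty$, and let
$\sigma':=r\nu+(1-r)\sigma$. For $i\ge\ell$ and $z\in M$, we have
$u_i\le S(\sigma)[2\oz_{\ell,i}(x,z)]^\sigma$ on $B(z,\dz^i)$. Writing
$u_i=u_i^{1-r}u_i^r$, we obtain
$$
(\ca_1u)_i(z)\le2^\sigma S(\sigma)^{1-r}T^r\oz_{\ell,i}(x,z)^{\sigma'}.
$$
By Fubini's theorem and doubling, $D_{j,N}u_i\ls D_{j,N}(\ca_1u)_i$ for
$i\in\{j,j+1\}$. Insert these two bounds into \eqref{sub} with
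$N=\sigma+d+1$ and $j\ge\ell$. Since $\oz_{\ell,j+1}=\dz^{-1}\oz_{\ell,j}$,
\eqref{int} yields
\begin{equation}\label{improve}
S(\sigma')\le C(\sigma)S(\sigma)^{1-r}T^r .
\end{equation}
The iterates of $\sigma\mapsto\sigma'$ decrease to $\nu$, so finitely many uses
of \eqref{improve} show that $S(a)<\infty$. We may then take $\sigma=a$ and get
$S(a)\le S(a')\le C(a)S(a)^{1-r}T^r$. Thus $S(a)\le C(a)^{1/r}T$.
\end{proof}

\begin{lem}\label{nearfar}
If $a_0<d/r<\nu$, then $\|\cn_\nu(\ca_ru)\|_X\ls\|u\|_X$ for every sequence $u$
of nonnegative measurable functions.
\end{lem}

\begin{proof}
Assume $\|u\|_X\le1$ and put $\ez:=\nu-d/r$. Notice that $r<p_0$ and
$|\tau-1/p|<1/r$. Fix $Q\in\cq_k$, and let $Q^*$ be a ball of radius
$(C_\natural+2)\dz^k$ centered in $Q$. Let $x\in Q$, $y\in M$,
$j\ge\ell\ge k_+$ and $\oz:=\oz_{\ell,j}(x,y)$.

If $\rho(x,y)<\dz^k$, then $B(y,\dz^j)\subset Q^*$. The larger ball
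$B(y,\oz\dz^j)$ contains $x$ and has measure at most $K\oz^dV_j(y)$. Hence
$$
(\ca_ru)_j(y)\ls\oz^{d/r}\cm_r(u_j\chi_{Q^*})(x),\qquad\text{and}\quad
\oz\ge\dz^{\ell-j}.
$$
If $\rho(x,y)\ge\dz^k$, then $\oz_{k,j}(x,y)\le2\oz$. H\"older's inequality,
Lemma \ref{easy}(ii), \eqref{vol} and $V_k(x)\sim|Q|$ give
$$
(\ca_ru)_j(y)\ls V_j(y)^{\tau-1/p}\ls\oz^{d/r}|Q|^{\tau-1/p},\qquad\text{and}\quad
\oz\ge\dz^{k-\ell}.
$$
Dividing by $\oz^\nu$, we find that, on $Q$,
$$
\cn_{\nu,\ell}(\ca_ru)\ls\sup_{j\ge\ell}\dz^{(j-\ell)\ez}\cm_r(u_j\chi_{Q^*})
+\dz^{(\ell-k)\ez}|Q|^{\tau-1/p}.
$$
By Lemma \ref{easy}(iii), \eqref{fs} and Lemma \ref{easy}(ii),
$\|\cn_\nu(\ca_ru)\|_{k,Q}\ls\|u\|_{k,Q^*}+|Q|^\tau\ls|Q|^\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $r$ and $\nu$ with $a_0<d/r<\nu<a$, and combine the two lemmas.
\end{proof}

\section{Equivalent characterizations}\label{s5}

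\subsection{Peetre maximal function characterizations}

For an admissible system $\{\psi_j\}$ and $f\in\cd'$, the (weighted)
\emph{Peetre maximal functions} are
$$
\psi^*_{j,a}f(x):=\sup_{y\in M}
\frac{w_j(y)|\psi_j(L)f(y)|}{[1+\dz^{-j}\rho(x,y)]^a}.
$$
Since $a_0\le d(\tau+1/p_0)$, the next theorem contains all parts of
\cite[Theorem 5.2]{LYY}.

\begin{thm}\label{peetre}
Let $\{\psi_j\}$ be admissible and $a>a_0$. Then, for all $f\in\cd'$,
$$
\|f\|_A\sim\|\{w_j\psi_j(L)f\}\|_X\sim\|\{\psi^*_{j,a}f\}\|_X .
$$
In particular, $A$ does not depend on the admissible system that defines it.
\end{thm}

\begin{proof}
Let $u:=\{w_j|\vz_j(L)f|\}$ and $v:=\{w_j|\psi_j(L)f|\}$. By
Proposition \ref{dist}, $u$ is tempered and $\vz_j(L)f=\Theta(L_j)[\vz_j(L)f]$.
By Proposition \ref{calc} and Lemma \ref{easy}(i), $u$ satisfies \eqref{sub} with
constants independent of $f$. The same holds for $v$, so Proposition \ref{key}
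applies to both. As $v_j\le\psi^*_{j,a}f\le\cn_{a,j}v$, the second equivalence
follows.

By the support conditions,
$\psi_\ell=\sum_{|j-\ell|\le1}(\psi_\ell\wz\vz_j)\vz_j$. There are only finitely
many distinct functions $(\psi_\ell\wz\vz_j)(b^{-j}\cdot)$, so \eqref{dom} gives
$v_\ell\ls\sum_{|j-\ell|\le1}\cn_{a,j}u$. For $Q\in\cq_k$, Lemma \ref{easy}(ii)
now yields
$$
\|v\|_{k,Q}\ls\|\cn_au\|_{k-1,Q}\ls|Q|^\tau\|\cn_au\|_X\ls|Q|^\tau\|u\|_X .
$$
Thus $\|v\|_X\ls\|u\|_X$, and the reverse inequality holds by symmetry.
\end{proof}

\subsection{Heat kernel characterizations}\label{s52}

Given $m\in\nn$, let $h_0(\lambda):=e^{-\lambda}$ and
$h_j(\lambda):=(b^j\lambda)^me^{-b^j\lambda}$ for $j\ge1$.

\begin{thm}\label{heat}
If $m\in\nn$ and $m\beta>s+d(\tau-1/p)_+$, then
$\|f\|_A\sim\|\{w_jh_j(L)f\}\|_X$ for all $f\in\cd'$.
\end{thm}

\begin{rem}\label{counter}
In \cite[Theorem 5.7]{LYY}, the hypothesis is $m\beta>s$ for every $\tau$. This
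is not sufficient when $\tau>1/p$. Take $M=\rr^d$, $L=-\Delta$, $\beta=2$,
$\dz=1/2$ and $f(x)=e^{{\rm i}x_1}$, so that $F(L)f=F(1)f$. Since $\vz_j(1)=0$
for $j\ge1$, we have $\|f\|_A\sim\sup_{k\le0}2^{kd(\tau-1/p)}=1$. On the other
hand, keeping only the $j$-th term on a cube of side $2^{-j}$ gives
$$
\|\{w_jh_j(L)f\}\|_X\gtrsim\sup_{j\ge1}2^{j[s+d(\tau-1/p)-2m]}.
$$
This is infinite whenever $2m<s+d(\tau-1/p)$, for example when $d=p=m=1$, $s=0$
and $\tau=4$. So the threshold in Theorem \ref{heat} cannot be lowered for such
$\tau$. We make no claim about the case of equality.
\end{rem}

One half of Theorem \ref{heat} comes from the following lemma, which will also
serve for frames.

\begin{lem}\label{synth}
Let $m$ be as in Theorem \ref{heat} and $a>0$. Suppose that $g_j$ are measurable
and that $u:=\{w_j|g_j|\}$ satisfies $\|\cn_au\|_X<\infty$. Then
$f:=\sum_j\wz\vz_j(L)g_j$ converges in $\cd'$, and
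$\|\{w_\ell h_\ell(L)f\}\|_X\ls\|\cn_au\|_X$.
\end{lem}

\begin{proof}
Put $U_j:=\cn_{a,j}u$ and assume $\|U\|_X\le1$. Since $U_j(x)\le2^aU_j$ on
$B(x,\dz^j)$, Lemma \ref{easy}(ii) gives
\begin{equation}\label{point}
U_j(x)\ls V_j(x)^{\tau-1/p}.
\end{equation}
In particular $U_0(x_0)<\infty$, so $\{g_j\}$ is tempered. By
Proposition \ref{crf}, the series converges and
$h_\ell(L)f=\sum_j(h_\ell\wz\vz_j)(L)g_j$ pointwise.

The function $(h_\ell\wz\vz_j)(b^{-j}\cdot)$ is supported in $[0,b^{-1}]$. If
$j\le\ell$, it and each of its derivatives are $O(b^{(\ell-j)m})$. If $j>\ell$,
they are $O(b^{(j-\ell)N})$ for every $N$, because the exponential factor is at
most $\exp(-b^{\ell-j+1})$ on the support. By Proposition \ref{calc} and
\eqref{dom},
$$
w_\ell|h_\ell(L)f|\ls\sum_{j>\ell}\dz^{j-\ell}U_j
+\sum_{j\le\ell}\dz^{(\ell-j)m\beta}\frac{w_\ell}{w_j}U_j .
$$
Let $\tau_0:=(\tau-1/p)_+$, $\gamma:=(s+d\tau_0)_+$ and
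$\ez:=\min\{1,m\beta-\gamma\}>0$. For either choice of the weights, doubling
gives
$$
\frac{w_\ell}{w_j}\le\frac{w_\ell}{w_j}\Big(\frac{V_j}{V_\ell}\Big)^{\tau_0}
\ls\dz^{-(\ell-j)\gamma},\qquad j\le\ell .
$$
Let $Q\in\cq_k$ and $\ell\ge k_+$. For $0\le j<k$, \eqref{point} implies
$U_j\ls(V_j/V_\ell)^{\tau_0}|Q|^{\tau-1/p}$ on $Q$. Therefore
$$
w_\ell|h_\ell(L)f|\ls\sum_{j\ge k_+}\dz^{|j-\ell|\ez}U_j
+\dz^{(\ell-k)\ez}|Q|^{\tau-1/p}\quad\text{on }Q,
$$
and Lemma \ref{easy}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
Fix $a>a_0$. Lemma \ref{synth} with $g_j=\vz_j(L)f$, together with Propositions
\ref{crf} and \ref{key}, shows that $v:=\{w_j|h_j(L)f|\}$ satisfies
$\|v\|_X\ls\|f\|_A$.

For the converse, let $F_j(\lambda):=[1-\Theta(\lambda)]b^{-m}e^{-(1-b)\lambda}$
for $j\ge1$ and $F_0(\lambda):=\lambda^{-m}F_1(\lambda)$. These two functions lie
in $\ce$, and
$$
h_j(L)f=\Theta(L_j)[h_j(L)f]+F_j(L_j)[h_{j+1}(L)f].
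$$
Hence the tempered sequence $v$ satisfies \eqref{sub}. The kernels
$(\vz_j/h_j)(L)$ are localized, so $w_j|\vz_j(L)f|\ls\cn_{a,j}v$ by \eqref{dom}.
Proposition \ref{key} gives $\|f\|_A\ls\|v\|_X$.
\end{proof}

\section{Frame characterizations}\label{s6}

In this section, cubes of different generations are regarded as distinct.

\begin{thm}\label{dcrf}
There is $j_0\in\nn$, independent of $s,\tau,p$ and $q$, with the following
property. For every choice of points $\xi_Q\in Q$, there are kernels $\Psi_j$
such that, for all $f\in\cd'$,
\begin{equation}\label{disc}
f=\sum_{j\in\zz_+}\sum_{Q\in\cq_{j+j_0}}|Q|\,\vz_j(L)f(\xi_Q)\,\Psi_j(\cdot,\xi_Q)
\quad\text{in }\cd'.
\end{equation}
For each $k\in\zz_+$, the kernels $L_j^k\Psi_j$ are regular. If $\{\psi_\ell\}$
is admissible, then the kernels $\psi_\ell(L)\Psi_j$ are localized for
$|j-\ell|\le1$ and vanish otherwise. All bounds are uniform in the points
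$\xi_Q$.
\end{thm}

\begin{rem}
This is \cite[Theorem 6.1]{LYY}, with the two variables of $\Psi_j$
interchanged. Our kernels depend on the points $\xi_Q$. So do those constructed
in \cite[Section 8]{LYY}, although the statement there does not show it. The
factor $\dz^{-2mj}$ in that statement should be read as $\dz^{-\beta mj}$, as in
\cite[Lemma 8.5]{LYY}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{dcrf}]
Take $j_0$ with $C_\natural\dz^{j_0}<1$. Write $\Theta_j:=\Theta(L_j)$, let
$\sum_Q$ run over $\cq_{j+j_0}$, and define
$$
R_j(x,y):=\sum_Q\int_Q\big[\Theta_j(x,z)\Theta_j(z,y)
-\Theta_j(x,\xi_Q)\Theta_j(\xi_Q,y)\big]\,d\mu(z).
$$
By regularity, the integrand is $O(\dz^{j_0\alpha}D_{j,N}(x,z)D_{j,N}(z,y))$ for
every $N$, uniformly in $j_0$. In terms of
$$[T]_N:=\sup_{x\in M}\int_M|T(x,y)|\,\oz_j(x,y)^N\,d\mu(y),$$
this gives $[R_j]_N\le C_N\dz^{j_0\alpha}$. Fix $j_0$ so large that
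$[R_j]_0\le1/2$. Since $\oz_j(z_0,z_n)\le n\max_i\oz_j(z_{i-1},z_i)$, we have,
for all $N\ge0$ and $n\in\nn$,
\begin{equation}\label{power}
[R_j^n]_N\le n^{N+1}[R_j]_N[R_j]_0^{n-1}\ls n^{N+1}2^{-n}.
\end{equation}
By \eqref{move}, the kernels $W_j:=\sum_{n\ge0}R_j^n\Theta_j$ are thus localized
and inherit the H\"older bound of $\Theta_j$ in the second variable. In
particular, for any numbers $c_Q$ and every $N$,
\begin{equation}\label{step}
\sum_Q|Q|\,|c_Q|\,|W_j(\cdot,\xi_Q)|\ls D_{j,N}\Big(\sum_Q|c_Q|\chi_Q\Big).
\end{equation}

The function $g:=\vz_j(L)f$ has polynomial growth and satisfies $\Theta_jg=g$.
Hence $g-R_jg=\sum_Q|Q|g(\xi_Q)\Theta_j(\cdot,\xi_Q)$. Apply
$\sum_{n\ge0}R_j^n$, which converges absolutely on such functions by
\eqref{power}. This gives
$$g=\sum_Q|Q|\,g(\xi_Q)\,W_j(\cdot,\xi_Q).$$
Set $\Psi_j:=\wz\vz_j(L)W_j$. Then \eqref{disc} follows from
Proposition \ref{crf}. The double series converges absolutely against each test
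function, since the right side of \eqref{step} is tempered when
$c_Q=\vz_j(L)f(\xi_Q)$. The remaining assertions follow by composing $W_j$ with
the regular kernels $L_j^k\wz\vz_j(L)$ and $(\psi_\ell\wz\vz_j)(L)$.
\end{proof}

Let $\mathfrak a$ be the space of all complex sequences
$c=\{c_Q:\,Q\in\cq_{j+j_0},\,j\in\zz_+\}$ with
$$
\|c\|_{\mathfrak a}:=\Big\|\Big\{w_j\sum_{Q\in\cq_{j+j_0}}|c_Q|\chi_Q\Big\}\Big\|_X<\infty.
$$
As $V_j\sim|Q|$ on $Q\in\cq_{j+j_0}$, these are the four sequence spaces of
\cite{LYY}. Define
$$
S_\vz f:=\{\vz_j(L)f(\xi_Q)\}_{j,Q},\qquad
T_\Psi c:=\sum_{j\in\zz_+}\sum_{Q\in\cq_{j+j_0}}|Q|\,c_Q\,\Psi_j(\cdot,\xi_Q).
$$
The following is \cite[Theorem 6.5]{LYY}.

\begin{thm}
The operators $S_\vz:A\to\mathfrak a$ and $T_\Psi:\mathfrak a\to A$ are bounded,
and $T_\Psi S_\vz$ is the identity. Moreover,
$\|f\|_A\sim\|S_\vz f\|_{\mathfrak a}$ for all $f\in\cd'$.
\end{thm}

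\begin{proof}
Choose $a$ and $r$ with $a_0<d/r<a$. On $Q\in\cq_{j+j_0}$ we have
$w_j|\vz_j(L)f(\xi_Q)|\ls\vz^*_{j,a}f$, so $S_\vz$ is bounded by
Theorem \ref{peetre}.

Given $c\in\mathfrak a$, let $v_j:=w_j\sum_Q|c_Q|\chi_Q$. If
$y\in Q\in\cq_{j+j_0}$, then $Q\subset B(y,\dz^j)$, $|Q|\sim V_j(y)$, and
$v_j\sim v_j(y)$ on $Q$. Hence $v\ls\ca_rv$, and Lemma \ref{nearfar} gives
$\|\cn_av\|_X\ls\|c\|_{\mathfrak a}$. Put
$g_j:=\sum_Q|Q|c_QW_j(\cdot,\xi_Q)$ and $u_j:=w_j|g_j|$. By \eqref{step},
$u_j\ls D_{j,N}v_j$ for every $N$, even with absolute values inside the sum. So
$\cn_au\ls\cn_av$ by \eqref{int}. Lemma \ref{synth} and Theorem \ref{heat}, with
$m$ large, show that $T_\Psi c=\sum_j\wz\vz_j(L)g_j$ converges in $\cd'$ and that
$\|T_\Psi c\|_A\ls\|c\|_{\mathfrak a}$. The other assertions follow from
\eqref{disc}.
\end{proof}

\end{document}
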